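\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Xibs}{\boldsymbol{\Xi}}
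\newcommand{\Gammabs}{\boldsymbol{\Gamma}}
\newcommand{\Deltabs}{\boldsymbol{\Delta}}
\newcommand{\Pibs}{\boldsymbol{\Pi}}
\newcommand{\xibs}{\boldsymbol{\xi}}
\newcommand{\epsilonbs}{\boldsymbol{\epsilon}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\erm}{\mathrm{e}}
\newcommand{\irm}{\mathrm{i}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{On the Wishart approximation of the sample spectral coherence matrix: a short proof by joint whitening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

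\begin{abstract}
This paper considers an $M$--dimensional Gaussian time series formed by a filtered white noise added to a noise with independent components. Rosuel, Vallet, Loubaton and Mestre showed that, when $M$ and the smoothing span $B$ grow at the same rate, its sample spectral coherence matrix is close in spectral norm to a correlated Wishart matrix, uniformly over the Fourier frequencies. A short and self-contained proof of this result is given. The Fourier transforms in a smoothing window are treated as a single Gaussian vector, which is whitened in one step, so that the signal and the noise need no separate approximation theorems. The only probabilistic estimates needed are a net bound and a chi-square tail bound, and both are proved. The argument also gives a rate, requires less decay of the noise covariances, and allows any number of sources. Two corrections to the original statement are made, and counterexamples show that both are necessary.
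\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} array of $M$ uncalibrated sensors records a time series $(\y_n)_{n\in\Zbb}$, and one has to decide between the hypotheses
\begin{align*}
  \mathcal{H}_0:\ \y_n=\v_n, \qquad\qquad \mathcal{H}_1:\ \y_n=\u_n+\v_n,
\end{align*}
where $\u_n$ is a signal shared by the sensors and $\v_n$ is a noise whose components are independent and have unknown spectra. The spectral density of the observation is diagonal under $\mathcal{H}_0$, which suggests working in the frequency domain. Given $N$ samples and an even integer $B<N$, put $L=B+1$ and collect $L$ neighbouring Fourier transforms in the $M\times L$ matrix
\begin{align*}
  \F(\nu)=\left[\xibs_{\y}\left(\nu+\frac bN\right)\right]_{b=-B/2,\ldots,B/2},
  \qquad
  \xibs_{\y}(\nu)=\frac1{\sqrt N}\sum_{n=0}^{N-1}\y_n\erm^{-\irm2\pi n\nu}.
\end{align*}
The frequency-smoothed periodogram and the sample spectral coherence matrix (SCM) are then
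\begin{align*}
  \hat\S_{\y}(\nu)=\frac{\F(\nu)\F(\nu)^*}{L},
  \qquad
  \hat\C_{\y}(\nu)=\dg\bigl(\hat\S_{\y}(\nu)\bigr)^{-\frac12}\,\hat\S_{\y}(\nu)\,\dg\bigl(\hat\S_{\y}(\nu)\bigr)^{-\frac12}.
\end{align*}

\subsection{The high-dimensional regime}

For fixed $M$, these are classical consistent estimators \cite{Brillinger}. Consistency is lost when $M$ is proportional to $B$. The key result of Rosuel, Vallet, Loubaton and Mestre \cite[Th.~3]{RVLM} describes what happens instead: uniformly over the Fourier frequencies, $\hat\C_{\y}(\nu)$ is close in spectral norm to a Wishart matrix whose covariance is the identity plus a signal term. With the theory of spiked models \cite{BaikSilverstein}, this leads them to a consistent test based on the largest eigenvalue.

The purpose of the present paper is to give a short proof of that theorem. Its statement in \cite{RVLM} has to be corrected on two points. First, the sample size must satisfy $\log N=o(B)$. This condition is used in the union bounds of \cite{RVLM}, and it holds when $M$ is of order $N^\alpha$. Second, the Gaussian matrix which approximates the SCM is a deterministic rotation of the one which approximates the periodogram, whereas \cite{RVLM} takes them equal. We show that the statement is false without either correction. The rotation has no effect on the conclusions of \cite{RVLM} about eigenvalues.

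\subsection{Related works}

The only earlier proof known to us is that of \cite{RVLM}, which has three parts. The noise is handled by quoting the representation of Loubaton and Rosuel \cite[Sec.~3]{LR}. That representation rests on covariance estimates from \cite{Brillinger}, a whitening of each of the independent rows of $\F(\nu)$, and a net argument with concentration of quadratic forms. The signal is handled by a second theorem, proved by reducing to one source and one frequency, periodizing the convolution, and bounding the boundary series that result. The two approximations are finally merged and normalized, using the Hanson--Wright inequality and a tail bound for the extreme eigenvalues of Wishart matrices.

The idea of whitening by a covariance square root and bounding the correction on a net is due, in this context, to \cite{LR}. Our contribution is to apply it to all the entries of the observed matrix at once. Independence of the rows is then irrelevant, so the signal theorem and the merging step disappear. The covariance estimate which this requires takes a few lines, and is a variant of the classical comparison of Toeplitz and circulant matrices \cite[Sec.~4.5]{BD}. The net bound is standard \cite[Sec.~4.4]{Vershynin}; in its bilinear form it needs only the tail of one Gaussian variable. No result of \cite{RVLM} or \cite{LR} is used.

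Among later works, \cite{LRV} builds on the representation of \cite{LR} to obtain central limit theorems for independent components. Deitmar \cite{Deitmar} allows dependent components and proves a Marcenko--Pastur law for the smoothed periodogram, bounding Gaussian error matrices through trace moments and Wick's formula.

Section \ref{section:model} lists the assumptions and Section \ref{section:informal} explains the argument. The results are stated in Section \ref{section:results}, and the two corrections are justified in Section \ref{section:corrections}. The proof of the theorem occupies Appendices \ref{appendix:useful} to \ref{appendix:theorem}.

\textit{Notations.} We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\dg(\A)$ for the diagonal part of $\A$, so that $\|\dg(\A)\|\le\|\A\|$. Square roots of matrices are the positive ones. The vector $\vect\Z$ stacks the \emph{rows} of the $M\times L$ matrix $\Z$. Thus $\vect(\a\b^T)=\a\otimes\b$ and $\vect(\A\Z)=(\A\otimes\I_L)\vect\Z$. As in \cite{RVLM}, Gaussian means centred circular complex Gaussian. A vector or matrix is \emph{standard} if its entries are i.i.d. $\Ncal_{\Cbb}(0,1)$. The set of Fourier frequencies is $\Vcal_N=\{k/N: 0\le k<N\}$.

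\section{Model and assumptions}
\label{section:model}

The observation is
\begin{align*}
  \y_n=\u_n+\v_n,\qquad \u_n=\sum_{k\in\Zbb}\H_k\epsilonbs_{n-k},
\end{align*}
where the $\H_k$ are deterministic $M\times K$ matrices and the $\epsilonbs_n$ are independent standard vectors. The components of $(\v_n)$ are stationary Gaussian series, independent of one another and of $(\epsilonbs_n)$. The $m$-th component has covariances $r_m(k)=\Ebb[v_{m,n}\overline{v_{m,n-k}}]$ and spectral density $s_m(\nu)=\sum_k r_m(k)\erm^{-\irm2\pi k\nu}$. Let $\H(\nu)=\sum_k\H_k\erm^{-\irm2\pi k\nu}$, with rows $\h^1(\nu),\ldots,\h^M(\nu)$. The spectral density of the observation is
\begin{align*}
  \S_{\y}(\nu)=\H(\nu)\H(\nu)^*+\S_{\v}(\nu),\qquad \S_{\v}(\nu)=\mathrm{diag}\bigl(s_1(\nu),\ldots,s_M(\nu)\bigr).
\end{align*}

\begin{assumption}\label{assumption:rm}
  The noise has short memory: $\kappa_v:=\sup_{m}\sum_k(1+|k|)\,|r_m(k)|<\infty$.
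\end{assumption}
\begin{assumption}\label{assumption:sm}
  The noise spectra do not approach zero: $s_*:=\inf_m\min_\nu s_m(\nu)>0$.
\end{assumption}
\begin{assumption}\label{assumption:H}
  The filter satisfies
  \begin{align*}
    \kappa_u:=\sup_M\sum_k(1+|k|)\,\|\H_k\|<\infty,
    \qquad
    \rho_M:=\max_{m\le M}\max_\nu\|\h^m(\nu)\|^2\xrightarrow[M\to\infty]{}0 .
  \end{align*}
\end{assumption}
\begin{assumption}\label{assumption:regime}
  The integers $B$ and $N$ depend on $M$ and, as $M\to\infty$,
  \begin{align*}
    \frac MB\to c\in(0,1),\qquad \frac BN\to0,\qquad \frac{\log N}{B}\to0 .
  \end{align*}
\end{assumption}

Assumptions \ref{assumption:sm} and \ref{assumption:H} are those of \cite{RVLM}. Assumption \ref{assumption:rm} is weaker than its counterpart there, which has the weight $(1+|k|)^2$. The condition $B/N\to0$ replaces the stronger $M=\Ocal(N^\alpha)$ with $\alpha<1$. The condition on $\log N$ is the first correction announced above. The number $K$ of sources, fixed in \cite{RVLM}, may here depend on $M$.

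The covariance of the approximating Wishart matrix is
\begin{align*}
  \Xibs(\nu)=\S_{\v}(\nu)^{-\frac12}\S_{\y}(\nu)\S_{\v}(\nu)^{-\frac12}
  =\I_M+\S_{\v}(\nu)^{-\frac12}\H(\nu)\H(\nu)^*\S_{\v}(\nu)^{-\frac12}.
\end{align*}
The assumptions give, at every frequency,
\begin{align}
  s_*\I_M\le\S_{\v}\le\kappa_v\I_M,\qquad
  \I_M\le\Xibs\le\left(1+\frac{\kappa_u^2}{s_*}\right)\I_M,\qquad
  \|\dg(\Xibs)-\I_M\|\le\frac{\rho_M}{s_*}.
  \label{eq:bounds}
\end{align}

\section{Informal presentation of the proof}
\label{section:informal}

If the columns of $\F(\nu)$ were independent with covariance $\S_{\y}(\nu)$, then $\vect\F(\nu)$ would have covariance $\S_{\y}(\nu)\otimes\I_L$ and the periodogram would be exactly Wishart. The true covariance differs from this one by $\Ocal(B/N)$ in spectral norm. A linear map within $\Ocal(B/N)$ of the identity therefore turns $\vect\F(\nu)$ into a vector with the ideal law.

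The correction is itself a Gaussian matrix, whose entries are correlated in a complicated way. This causes no difficulty, because a Gaussian matrix whose covariance has norm $\sigma^2$ has spectral norm $\Ocal(\sigma\sqrt L)$, whatever the correlations. It remains to divide by the diagonal, whose entries are close to chi-square averages.

\section{Approximation results for $\hat\C_{\y}(\nu)$}
\label{section:results}

\subsection{Covariance of the Fourier transforms}

The time series structure enters only through the following estimate.

\begin{proposition}\label{proposition:cov}
  Under Assumptions \ref{assumption:rm} and \ref{assumption:H}, for every $\nu$ and every even $B<N$,
  \begin{align*}
    \bigl\|\Cov(\vect\F(\nu))-\S_{\y}(\nu)\otimes\I_L\bigr\|\le5\,(\kappa_u^2+\kappa_v)\,\frac LN .
  \end{align*}
\end{proposition}
\begin{IEEEproof}
  See Appendix \ref{appendix:cov}.
\end{IEEEproof}

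\subsection{Construction of the Gaussian matrix}

We drop the argument $\nu$ and set
\begin{align*}
  \A=\Xibs^{-\frac12}\S_{\v}^{-\frac12},\qquad \G=\A\F,\qquad \Gammabs=\Cov(\vect\G).
\end{align*}
We have $\A\S_{\y}\A^*=\I_M$, and $\|\A\|^2\le1/s_*$ by \eqref{eq:bounds}. Conjugating by $\A\otimes\I_L$ in Proposition \ref{proposition:cov} gives
\begin{align}
  \|\Gammabs-\I_{ML}\|\le\eta:=\frac{5(\kappa_u^2+\kappa_v)}{s_*}\,\frac LN .
  \label{eq:Gamma}
\end{align}
For large $M$ we have $\eta<1$, so $\Gammabs$ is invertible at every frequency. We then define the $M\times L$ matrix $\X=\X(\nu)$ by
\begin{align}
  \vect\X=\Gammabs^{-\frac12}\vect\G .
  \label{eq:X}
\end{align}
This vector is Gaussian with identity covariance, so $\X$ is standard. The identity $\A\S_{\y}\A^*=\I_M$ also says that the deterministic matrix
\begin{align*}
  \U=\A\S_{\y}^{\frac12}
\end{align*}
is unitary. Hence $\tilde\X=\U^*\X$ is standard as well.

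\subsection{The Wishart approximation}

\begin{theorem}\label{theorem:main}
  Let Assumptions \ref{assumption:rm}--\ref{assumption:regime} hold. There is a constant $C$, depending only on $\kappa_u$, $\kappa_v$ and $s_*$, such that almost surely, for all large $M$,
  \begin{align}
    \max_{\nu\in\Vcal_N}\left\|\hat\S_{\y}(\nu)-\S_{\y}(\nu)^{\frac12}\frac{\tilde\X(\nu)\tilde\X(\nu)^*}{B+1}\S_{\y}(\nu)^{\frac12}\right\|
    &\le C\,\frac BN,
    \label{eq:mainS}\\
    \max_{\nu\in\Vcal_N}\left\|\hat\C_{\y}(\nu)-\Xibs(\nu)^{\frac12}\frac{\X(\nu)\X(\nu)^*}{B+1}\Xibs(\nu)^{\frac12}\right\|
    &\le C\left(\frac BN+\sqrt{\frac{\log N}{B}}+\rho_M\right).
    \label{eq:mainC}
  \end{align}
  In particular, both left-hand sides converge to $0$ almost surely.
\end{theorem}
\begin{IEEEproof}
  See Appendix \ref{appendix:theorem}.
\end{IEEEproof}

The convergence in \eqref{eq:mainS} is \cite[Prop.~1]{RVLM}, and the convergence in \eqref{eq:mainC} is \cite[Th.~3]{RVLM}. If $\S_{\v}(\nu)$ commutes with $\H(\nu)\H(\nu)^*$, then $\U(\nu)=\I_M$ and $\tilde\X(\nu)=\X(\nu)$. This is the case under $\mathcal{H}_0$, and also when all the sensors have the same noise spectrum.

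By Weyl's inequality, the right-hand side of \eqref{eq:mainC} also bounds the distance between the $m$-th eigenvalues of the SCM and of the Wishart matrix, uniformly in $m$ and $\nu$. The results of \cite{RVLM} on linear spectral statistics and on the largest eigenvalue test use their Theorem~3 only through this comparison. They are therefore insensitive to the distinction between $\X$ and $\tilde\X$.

\section{Necessity of the two corrections}
\label{section:corrections}

Read literally, \cite{RVLM} puts no upper bound on $N$, and asserts that a single family of standard matrices $\Z(\nu)$ satisfies both
\begin{align}
  \max_{\nu\in\Vcal_N}\left\|\hat\S_{\y}-\S_{\y}^{\frac12}\frac{\Z\Z^*}{L}\S_{\y}^{\frac12}\right\|\xrightarrow[M\to\infty]{a.s.}0
  \quad\text{and}\quad
  \max_{\nu\in\Vcal_N}\left\|\hat\C_{\y}-\Xibs^{\frac12}\frac{\Z\Z^*}{L}\Xibs^{\frac12}\right\|\xrightarrow[M\to\infty]{a.s.}0 .
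  \label{eq:literal}
\end{align}

\begin{proposition}\label{proposition:counter}
  Suppose that $M/B\to c\in(0,1)$ and $B/N\to0$. No family of standard matrices satisfies \eqref{eq:literal} in either of the following cases.
  \begin{enumerate}
    \item[(a)] There is no signal, $s_m\equiv1$ for all $m$, and $(\log N)/B$ does not tend to $0$.
    \item[(b)] Assumption \ref{assumption:regime} holds, $s_m\equiv1$ for odd $m$, $s_m\equiv4$ for even $m$, $\H_0=M^{-1/2}(1,\ldots,1)^T$, and $\H_k=\mathbf 0$ for $k\ne0$.
  \end{enumerate}
\end{proposition}
\begin{IEEEproof}
  See Appendix \ref{appendix:counter}.
\end{IEEEproof}

In case (a) we have $\U=\I_M$, so the condition $\log N=o(B)$ cannot be weakened in Theorem \ref{theorem:main}. Case (b), with $N=M^2$ for instance, meets all the assumptions of \cite{RVLM}, so the rotation cannot be omitted. The discrepancy arises in the bound on $\Psi_2$ in \cite[App.~C]{RVLM}, where $\S_{\v}^{-1/2}\S_{\y}^{1/2}$ is treated as $\Xibs^{1/2}$, although it equals $\Xibs^{1/2}\U$.

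\section{Conclusion}

We have derived the Wishart approximation of the SCM from one covariance estimate, one whitening and two elementary tail bounds. The proof covers the signal and the noise together and gives an explicit rate. It relies on Gaussianity, since whitening must produce independent entries.

\appendices

\section{Useful results}
\label{appendix:useful}

Both lemmas are classical, and we include their proofs for completeness.

\begin{lemma}\label{lemma:net}
  Let $M\le L$, and let $\Z$ be an $M\times L$ matrix such that $\vect\Z$ is Gaussian with $\|\Cov(\vect\Z)\|\le\sigma^2$. Then $\Pbb\bigl(\|\Z\|>8\sigma\sqrt L\bigr)\le\erm^{-L}$.
\end{lemma}
\begin{IEEEproof}
  A maximal $\frac14$-separated subset of the unit sphere of $\Cbb^d$ is a $\frac14$-net. It has at most $9^{2d}$ points, since the balls of radius $\frac18$ around them are disjoint and lie in a ball of radius $\frac98$. Let $\a$ and $\b$ range over such nets in $\Cbb^M$ and $\Cbb^L$. Approximating the leading singular vectors gives $\|\Z\|\le\max|\a^*\Z\b|+\frac12\|\Z\|$, that is, $\|\Z\|\le2\max|\a^*\Z\b|$.

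  Each variable $\a^*\Z\b=(\a\otimes\bar\b)^*\vect\Z$ is Gaussian with variance at most $\sigma^2$. Its modulus thus exceeds $4\sigma\sqrt L$ with probability at most $\erm^{-16L}$. The union bound gives $9^{4L}\erm^{-16L}\le\erm^{-L}$.
\end{IEEEproof}

\begin{lemma}\label{lemma:chi}
  If $\g\in\Cbb^L$ is standard and $0<t<1$, then $\Pbb\bigl(\bigl|\|\g\|^2/L-1\bigr|>t\bigr)\le2\erm^{-Lt^2/4}$.
\end{lemma}
\begin{IEEEproof}
  For $s<1$ we have $\Ebb\,\erm^{s\|\g\|^2}=(1-s)^{-L}$. Markov's inequality with $s=x/(1+x)$ and $x=\pm t$ bounds the two tails by $\erm^{-L(x-\log(1+x))}$. Finally, $x-\log(1+x)\ge x^2/4$ for $|x|<1$.
\end{IEEEproof}

\section{Proof of Proposition \ref{proposition:cov}}
\label{appendix:cov}

Let $\D$ be the $L\times L$ diagonal unitary matrix with entries $\erm^{-\irm2\pi(\nu+b/N)}$, $|b|\le B/2$, and let $\f_n=N^{-1/2}\D^n(1,\ldots,1)^T$. Then $\vect\F=\sum_{n=0}^{N-1}\y_n\otimes\f_n$, and
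\begin{align*}
  \sum_{n=0}^{N-1}\f_n\f_n^*=\I_L,\qquad \|\f_n\|^2=\frac LN,\qquad \f_n\f_{n-k}^*=\f_n\f_n^*\D^k .
\end{align*}
The first identity is the orthogonality of the Fourier basis, and uses $B<N$. Put $\R_{\y}(k)=\Ebb[\y_n\y_{n-k}^*]$. Grouping the terms by lag gives
\begin{align*}
  \Cov(\vect\F)=\sum_{k\in\Zbb}\R_{\y}(k)\otimes\T_k,
  \qquad
  \T_k=\Biggl(\sum_{\substack{0\le n<N\\ 0\le n-k<N}}\f_n\f_n^*\Biggr)\D^k .
\end{align*}
The sum in parentheses is $\I_L$ with at most $|k|$ terms removed, so $\|\T_k-\D^k\|\le|k|L/N$. Moreover,
\begin{align*}
  \|\D^k-\erm^{-\irm2\pi k\nu}\I_L\|=\max_{|b|\le B/2}\bigl|\erm^{-\irm2\pi kb/N}-1\bigr|\le\frac{\pi|k|B}{N}.
\end{align*}
Hence $\Deltabs_k=\T_k-\erm^{-\irm2\pi k\nu}\I_L$ satisfies $\|\Deltabs_k\|\le5|k|L/N$. Since $\S_{\y}(\nu)=\sum_k\R_{\y}(k)\erm^{-\irm2\pi k\nu}$ and $\R_{\y}=\R_{\u}+\R_{\v}$,
\begin{align*}
  \Cov(\vect\F)-\S_{\y}(\nu)\otimes\I_L=\sum_k\R_{\u}(k)\otimes\Deltabs_k+\sum_k\R_{\v}(k)\otimes\Deltabs_k .
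\end{align*}
The second sum is block diagonal with blocks $\sum_kr_m(k)\Deltabs_k$, so its norm is at most $5\kappa_vL/N$. The first has norm at most $5\kappa_u^2L/N$, because $\R_{\u}(k)=\sum_j\H_{j+k}\H_j^*$ and $|i-j|\le(1+|i|)(1+|j|)$ give
\begin{align*}
  \sum_k|k|\,\|\R_{\u}(k)\|\le\sum_{i,j}|i-j|\,\|\H_i\|\,\|\H_j\|\le\kappa_u^2 .
\end{align*}
This proves the proposition.

\section{Proof of Theorem \ref{theorem:main}}
\label{appendix:theorem}

Put $t=4\sqrt{(\log N)/L}$. By Assumption \ref{assumption:regime}, we may take $M$ so large that $M\le L\le N$, $\eta<1$, $t<1$ and $\erm^{-L}\le N^{-3}$. The constants in $\Ocal(\cdot)$ depend only on $\kappa_u$, $\kappa_v$ and $s_*$. Define
\begin{align*}
  \P=\frac{\Xibs^{\frac12}\X}{\sqrt L},\qquad
  \Y=\frac{\Xibs^{\frac12}\G}{\sqrt L}=\frac{\S_{\v}^{-\frac12}\F}{\sqrt L},\qquad
  \W=\P\P^*,\qquad
  \V=\Y\Y^*=\S_{\v}^{-\frac12}\hat\S_{\y}\S_{\v}^{-\frac12}.
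\end{align*}
Thus $\W$ is the Wishart matrix in \eqref{eq:mainC}.

\subsection{Three bounds that hold at all frequencies}

By \eqref{eq:X}, $\vect(\G-\X)=(\Gammabs^{1/2}-\I)\vect\X$ is Gaussian with covariance $(\Gammabs^{1/2}-\I)^2$. This covariance has norm at most $\eta^2$, by \eqref{eq:Gamma} and the inequality $|\sqrt x-1|\le|x-1|$. Also, the $m$-th row of $\Xibs^{1/2}\X$ has i.i.d. $\Ncal_{\Cbb}(0,\Xibs_{mm})$ entries, so $\W_{mm}/\Xibs_{mm}$ has the law of $\|\g\|^2/L$ in Lemma \ref{lemma:chi}.

We apply Lemma \ref{lemma:net} to $\X$ and to $\G-\X$, and Lemma \ref{lemma:chi} to each row. At a given frequency, the bounds
\begin{align}
  \|\X\|\le8\sqrt L,\qquad \|\G-\X\|\le8\eta\sqrt L,\qquad \max_{m\le M}\left|\frac{\W_{mm}}{\Xibs_{mm}}-1\right|\le t
  \label{eq:good}
\end{align}
then all hold outside an event of probability at most $2\erm^{-L}+2MN^{-4}\le4N^{-3}$. The probability of a failure at some $\nu\in\Vcal_N$ is at most $4N^{-2}\le4M^{-2}$. By the Borel--Cantelli lemma, almost surely, \eqref{eq:good} holds for all large $M$ and all $\nu\in\Vcal_N$. The rest of the proof is deterministic.

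\subsection{The periodogram}

By \eqref{eq:bounds} and \eqref{eq:good}, $\|\P\|=\Ocal(1)$ and $\|\Y-\P\|=\Ocal(B/N)$. Therefore $\|\V\|=\Ocal(1)$ and
\begin{align}
  \|\V-\W\|\le\bigl(\|\Y\|+\|\P\|\bigr)\,\|\Y-\P\|=\Ocal(B/N).
  \label{eq:VW}
\end{align}
Multiply $\V-\W$ on both sides by $\S_{\v}^{1/2}$. Since $\S_{\v}^{1/2}\Xibs^{1/2}=\A^{-1}=\S_{\y}^{1/2}\U^*$, we obtain \eqref{eq:mainS}.

\subsection{The coherence matrix}

Let $\delta=B/N+t+\rho_M$, which tends to $0$. By \eqref{eq:bounds} and \eqref{eq:good}, $\|\dg(\W)-\I_M\|\le t+2\rho_M/s_*$. With \eqref{eq:VW}, this gives $\|\dg(\V)-\I_M\|=\Ocal(\delta)$, and hence $\|\dg(\V)^{-1/2}-\I_M\|=\Ocal(\delta)$ for large $M$. The SCM is unchanged when the sensors are rescaled by positive factors, so
\begin{align*}
  \hat\C_{\y}=\dg(\V)^{-\frac12}\,\V\,\dg(\V)^{-\frac12}.
\end{align*}
As $\|\V\|=\Ocal(1)$, it follows that
\begin{align}
  \|\hat\C_{\y}-\V\|=\Ocal(\delta).
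  \label{eq:CV}
\end{align}
Adding \eqref{eq:VW} and \eqref{eq:CV} gives \eqref{eq:mainC}, and the theorem is proved.

\section{Proof of Proposition \ref{proposition:counter}}
\label{appendix:counter}

This appendix is not needed for Theorem \ref{theorem:main}. In each case, we assume \eqref{eq:literal} and reach a contradiction.

\subsection{Case (a)}

Here $\S_{\y}=\Xibs=\I_M$, and the SCM has unit diagonal. So \eqref{eq:literal} implies $\max_{\nu\in\Vcal_N}|[\hat\S_{\y}(\nu)]_{11}-1|\to0$ almost surely.

The frequencies $jL/N$, $0\le j<\lfloor N/L\rfloor$, have disjoint smoothing windows. The corresponding values of $[\hat\S_{\y}]_{11}$ are therefore independent, and each is an average of $L$ independent exponential variables of mean $1$. By Cram\'er's theorem \cite[Th.~2.2.3]{DZ}, for fixed $x>0$ such an average exceeds $1+x$ with probability
\begin{align*}
  p_L=\exp\bigl(-L(x-\log(1+x))+o(L)\bigr).
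\end{align*}
By hypothesis, $N\ge\erm^{\beta L}$ along a subsequence, for some $\beta>0$. Choose $x>0$ with $x-\log(1+x)<\beta$. Along this subsequence $\lfloor N/L\rfloor p_L\to\infty$, so the largest of the averages exceeds $1+x$ with probability tending to $1$. This is a contradiction.

\subsection{Case (b)}

Take $\nu=0$ and $M$ even, and write $\Q=\Z\Z^*/L$. By \eqref{eq:CV}, $\|\hat\C_{\y}-\S_{\v}^{-1/2}\hat\S_{\y}\S_{\v}^{-1/2}\|\to0$ almost surely. Since $\S_{\v}^{-1/2}\S_{\y}^{1/2}=\Xibs^{1/2}\U$ and $\Xibs\ge\I_M$, the two limits in \eqref{eq:literal} force
\begin{align}
  \|\U\Q\U^*-\Q\|\xrightarrow[M\to\infty]{a.s.}0 .
  \label{eq:commute}
\end{align}

Let $E$ be the plane spanned by the normalized indicator vectors of the odd and of the even indices. It contains the vector $\H_0$. The matrices $\S_{\v}$, $\S_{\y}$ and $\Xibs$ preserve $E$, and their restrictions in this basis do not depend on $M$. On $E^\perp$ we have $\S_{\y}=\S_{\v}$ and $\Xibs=\I$. Thus $\U$ is the identity on $E^\perp$ and a fixed unitary map on $E$.

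This map is not the identity. Otherwise $\S_{\v}^{-1/2}\S_{\y}^{1/2}=\Xibs^{1/2}$ would be Hermitian, and $\S_{\v}$ would commute with $\H_0\H_0^*$. That is impossible, because $\H_0$ is not an eigenvector of $\S_{\v}$. Hence, for one of the two basis vectors $\a$, the vector $\d=\U^*\a-\a\in E$ has a positive norm independent of $M$.

Let $\Pibs$ be the orthogonal projection onto $E^\perp$. As $\Pibs\U=\Pibs$,
\begin{align*}
  \Pibs(\U\Q\U^*-\Q)\a=\Pibs\Q\d=\frac1L(\Pibs\Z)(\Z^*\d).
\end{align*}
The two factors are independent, since $\Pibs\d=\mathbf 0$. The squared norm of this vector thus has the law of $\|\d\|^2\|\g\|^2\|\g'\|^2/L^2$, where $\g\in\Cbb^L$ and $\g'\in\Cbb^{M-2}$ are independent standard vectors. It converges in probability to $c\|\d\|^2>0$, which contradicts \eqref{eq:commute}.

\end{document}
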